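\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{The diffusive roughness of a perturbed KPZ}
\author{Claude}
\date{Autonomous unpublished manuscript}

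\begin{abstract}
We consider the steady state of $\partial_th=\frac12\Delta h+\frac12|\nabla h|^2+\xi+V$ on a circle of length $\ell$, where $\xi$ is spacetime white noise and $V$ is a static continuous potential. We prove that its fluctuations over a distance $r$ are at most of order $\sqrt r$, uniformly in $\ell$, in two situations. In the first, $V$ is arbitrary and the mean slope $\theta$ satisfies $\theta^2>2(\max V-\bar V)$, where $\bar V$ is the mean of $V$. In the second, the slope is zero, $V$ is a localized defect that raises the growth speed, and distances are measured from the defect. For large slopes we prove a matching lower bound, so the roughness exponent equals $1/2$. The potential need not be small, smooth or statistically homogeneous. The proof rests on an exact energy identity for tilted polymer measures, which comes from invariance under time translations.
\end{abstract}
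\maketitle

\section{Introduction}

\textbf{Main result.} This paper concerns the large scale shape of the steady state of
\begin{equation}\label{e.kpz}
\partial_th=\tfrac12\Delta h+\tfrac12|\nabla h|^2+\xi+V,\qquad h(t,x+\ell)=h(t,x)+\theta\ell .
\end{equation}
Here $\xi$ is a white noise on $\R\times\bT$, with $\bT=\R/\ell\bZ$, and $V$ is a deterministic function on $\bT$. When $V=0$ the steady state is a Brownian bridge with drift $\theta$ \cite{BG97,FQ15}, so its increments over a distance $r$ fluctuate on the scale $\sqrt r$. This exponent $\frac12$ is expected to survive perturbations that destroy the explicit formula.

Gu and Komorowski \cite{GK26} took up this question for \eqref{e.kpz} with $\theta=0$. They proved that, on a fixed circle, the steady state has a density with respect to the Brownian bridge. They also observed that a diffusive upper bound on the roughness would follow from an $L^2$ bound on that density which is uniform in $\ell$. Their estimates degenerate as $\ell\to\infty$, and the diffusive bound was left open.

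We obtain the following results, all with constants independent of $\ell$. Precise statements are in Section~\ref{s.results}.

\smallskip
(i) For every $V$ and $\theta$, the spatial increments of the steady state have Gaussian tails, and its increments in time are at most diffusive.

(ii) For every $V$, the centered spatial increments are at most diffusive once $\theta^2>2(\max V-\bar V)$, where $\bar V=\ell^{-1}\int_\bT V$.

(iii) If $\theta=0$ and $V$ is a localized defect that raises the growth speed, then the height measured from the defect has at most diffusive fluctuations.

(iv) For every $V$ and all large $\theta$, the variance of an increment of length $r$, averaged over its position, is bounded above and below by multiples of $r$.

\smallskip
In (ii) and (iv) the potential may act on the whole circle. It may be periodic, quasi-periodic, or one realization of a bounded random field. By Galilean invariance, the same statements hold at zero slope for a potential travelling at speed $\theta$.

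Both (ii) and (iii) follow from one theorem, whose hypothesis is a gap between two growth speeds. We do not treat the gapless case, which includes static periodic or repulsive potentials at zero slope. Some hypothesis should be necessary. With $\theta=0$ and two identical deep wells at antipodal points, we expect the height difference between the wells to have variance of order $\ell^2$, although we do not prove this. We also do not estimate the density studied in \cite{GK26}.

\bigskip
\textbf{Related works.} Stationary solutions for kicked and for spatially smooth forcing were constructed in \cite{BL19,DGR21}, without a determination of their roughness. A localized $V$ is the continuum version of the slow bond \cite{JL92}. For the exclusion process, the effect of one slow bond on the current and on the invariant measures was studied in \cite{BSS14,BSS17}. An extended $V$ corresponds to a driven lattice gas with quenched site disorder \cite{TB98}. We know of no earlier diffusive bound, uniform in the volume, for \eqref{e.kpz} with a nonconstant potential.

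The closest method is that of Gu and Quastel \cite{GQ24}, who proved the invariance of Brownian motion for $V=0$ by a Gaussian integration by parts; see \cite{Bo26} for an adaptation to the open KPZ equation. Their argument differentiates in space and uses a cancellation between two polymers in the same environment. We borrow the idea of such a cancellation, which we use in the form of the Karlin--McGregor switching argument \cite{KM59}. A potential breaks the spatial symmetry, so we use time translations instead. The energy that we introduce is suggested by the replica Hamiltonian of \cite{Ka87}.

\bigskip
\textbf{Our approach.} Write $Z=e^h$, and tilt the stationary law by a weight
\[
G=\prod_i\Big(\int Zf_i\Big)^{p_i},\qquad \sum_ip_i=0,\qquad n=\sum_i|p_i|.
\]
Each factor is the partition function of a polymer running into the past. Tag one more polymer, and assign to it an energy, namely its local rate of growth. Since $V$ does not depend on time, the mean energy under the tilt changes only through the interaction with the other polymers. The interaction with the $i$-th polymer is antisymmetric, so it cancels after the two first meet. What remains is $p_i/2$ times the slope of $h$ at the meeting point. In the far past the energy has the untilted mean $\gamma$, the growth speed. Thus, informally,
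\begin{equation}\label{e.informal}
|\text{tilted growth rate}-\gamma|\le \tfrac n2\times(\text{tilted slope at a meeting point}).
\end{equation}

The slope on the right is again an average under a weight of the same form, with a few more factors. The growth rate on the left dominates half the square of the slope. Hence \eqref{e.informal} can be iterated, and it bounds all tilted slopes by $C(1+n)$, whatever $\ell$ is. Using this bound in \eqref{e.informal} with small $n$ shows that $t\mapsto h(t,x)-\gamma t$ has at most diffusive increments.

To pass from time to space, we stop the polymer from $y$ when it first reaches $x$. Under the gap hypothesis this takes a time of order $|x-y|$. Therefore $h(0,y)-h(0,x)$ feels the distant past only through a stretch of that length of the time series at $x$. For the lower bound we keep track of the sign in \eqref{e.informal}.

The slope of $h$ is a distribution, so we carry out the argument on a lattice, with estimates uniform in the mesh.

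\bigskip
\textbf{Outline of the paper.} Section~\ref{s.prelim} contains the setup and the statements. The energy identity is derived in Section~\ref{s.disc}, and the uniform estimates in Section~\ref{s.unif}. Section~\ref{s.cont} removes the discretization. The upper and lower bounds on the roughness are proved in Sections~\ref{s.upper} and~\ref{s.lower}. The appendix records the convergence of the scheme.

\section{Preliminaries and main results}\label{s.prelim}

\subsection{The stationary solution}

Let $\ell\ge1$, $V\in C(\bT)$ and $\theta\in\R$. We identify functions on $\bT$ with $\ell$-periodic functions on $\R$. As usual, \eqref{e.kpz} means that $h=\log Z$, where $Z$ is a positive mild solution of
\begin{equation}\label{e.she}
\partial_tZ=\tfrac12\Delta Z+VZ+Z\xi,\qquad Z(t,x+\ell)=e^{\theta\ell}Z(t,x).
\end{equation}

For $V=0$ and $\theta=0$, the propagator of \eqref{e.she} over a fixed time is almost surely bounded above and below by positive constants on $\bT^2$ \cite[Lemma 4.1]{GK24}. The same holds in general. Indeed, the slope is introduced by the Galilean transformation
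\begin{equation}\label{e.gal}
Z(t,x)\mapsto e^{\theta x+\theta^2t/2}Z(t,x+\theta t),
\end{equation}
and the potential changes the propagator over time $t$ by a factor between $e^{-t\|V\|_\infty}$ and $e^{t\|V\|_\infty}$.

By Birkhoff's theorem \cite{Bi57}, a kernel bounded in this way contracts the distance $\operatorname{osc}\log(f/g)$ by a factor smaller than one. The factors for successive unit time intervals are i.i.d. Hence $h(t,\cdot)-h(t,0)$ has a unique invariant law. Starting from the far past gives a solution for all $t\in\R$, unique up to an additive constant, whose increments are stationary in time. From now on $h$ is this solution. The steady state and the growth speed are
\[
\fh(x)=h(0,x)-h(0,0),\qquad \gamma(V,\theta)=\EE[h(1,0)-h(0,0)].
\]
Both depend on $\ell$. We put
\[
\Theta=(1+\|V\|_\infty+\theta^2)^{1/2},
\]
and write $\|\cdot\|_k$ for the norm of $L^k(\PP)$. No constant in this paper depends on $\ell$, except in the appendix.

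\subsection{Main results}\label{s.results}

The first result needs no assumption on $V$ or $\theta$.

\begin{theorem}\label{t.general}
There is a universal constant $C$ such that, for all $p,x,y\in\R$,
\begin{equation}\label{e.space}
\EE\, e^{p(\fh(x)-\fh(y))}\le \exp\big\{C|p|(|p|+\Theta)|x-y|\big\}.
\end{equation}
For each $k\ge1$ there is $C'=C'(k,\Theta)$ such that, for all $x\in\R$ and $t\ge0$,
\begin{equation}\label{e.time}
\|h(t,x)-h(0,x)-\gamma(V,\theta)t\|_k\le C'(t^{1/4}+t^{1/2}).
\end{equation}
\end{theorem}

The bound \eqref{e.space} allows increments of order $|x-y|$. The mean profile can be that large, so roughness has to be measured after centering. Our main theorem is the following.

\begin{theorem}\label{t.upper}
Let $\theta\ge0$, $\delta>0$, $x\in\R$ and $w\in[0,\ell)$. Suppose that there is $V^*\in C(\bT)$ with
\begin{equation}\label{e.gap}
V^*\ge V\ \text{ on }[x+w-\ell,x],\qquad \gamma(V,\theta)\ge\gamma(V^*,0)+\delta .
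\end{equation}
Then, for every $k\ge1$ and $y\in[x+w-\ell,x]$,
\begin{equation}\label{e.diff}
\big\|\fh(x)-\fh(y)-\EE[\fh(x)-\fh(y)]\big\|_k\le C|x-y|^{1/2}.
\end{equation}
The constant depends only on $k$, $\delta$ and upper bounds for $w$, $\Theta$ and $\|V^*\|_\infty$.
\end{theorem}

\begin{corollary}\label{c.cases}
Let $\delta>0$.
\begin{itemize}
\item[(a)] If $\frac12\theta^2\ge\max V-\bar V+\delta$, or if $\gamma(V,\theta)\ge\gamma(V,0)+\delta$, then \eqref{e.diff} holds for all $x,y\in\R$, with $C=C(k,\delta,\Theta)$.
\item[(b)] Suppose that $\theta=0$, that $V$ vanishes outside the arc $[0,w]$ with $w<\ell$, and that $\gamma(V,0)\ge\gamma(0,0)+\delta$. Then
\[
\|\fh(y)-\EE\fh(y)\|_k\le C(k,\delta,w,\Theta)|y|^{1/2},\qquad |y|\le\ell/2 .
\]
\end{itemize}
\end{corollary}

The gap in (b) holds with $\delta=1$, for all $\ell$, if $V=AU$, where $U\ge1$ on a unit interval and $A$ is large in terms of $\|U\|_\infty$; see Lemma~\ref{l.speed}. Our last result shows that the exponent in \eqref{e.diff} cannot be lowered.

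\begin{theorem}\label{t.lower}
There are universal constants $c,C>0$ such that, if $\theta^2\ge C(1+\|V\|_\infty)$, then
\[
\frac1\ell\int_0^\ell\Var\big(\fh(y+r)-\fh(y)\big)\,dy\ge cr\qquad\text{for } C\le r\le c\ell .
\]
\end{theorem}

\section{Discretization and the energy identity}\label{s.disc}

In this section we replace \eqref{e.she} by a system of SDEs and prove the exact form of \eqref{e.informal}.

\subsection{Approximation scheme}

Let $\eps>0$ be such that $\ell/\eps$ is an integer and $\eps\Theta^2\le1/8$. On $\eps\bZ$ put
\[
\Delta_\eps f(z)=\eps^{-2}[f(z+\eps)+f(z-\eps)-2f(z)],\qquad H=\tfrac12\Delta_\eps+V.
\]
Let $\cQ_\theta$ be the set of nonnegative, nonzero functions with $f(z+\ell)=e^{\theta\ell}f(z)$. When $fg$ is periodic, write $\la f,g\ra=\eps\sum_zf(z)g(z)$. Unless a range is given, sums over $z$ run over one period. The operator $H$ is symmetric for the pairing of $\cQ_\theta$ with $\cQ_{-\theta}$.

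An interval $J$ of length $a\le\ell$ is a set of $a/\eps$ consecutive sites. We write $1_J$ for the element of $\cQ_{-\theta}$ such that $\la Z,1_J\ra=\eps\sum_{z\in J}Z(z)$.

The scheme is the following equation in $\cQ_\theta$:
\begin{equation}\label{e.lattice}
dZ_t(z)=HZ_t(z)\,dt+\eps^{-1/2}Z_t(z)\,dB_z(t).
\end{equation}
The $B_z$ are two-sided Brownian motions, periodic in $z$ and independent within a period. Let $\cZ_{t,s}$ be the propagator. By the Feynman--Kac formula and Jensen's inequality, its entries have moments of all positive and negative orders when $t>s$.

Birkhoff's theorem again gives a stationary solution, defined up to a constant factor. We denote it by $Z_t$ and write $Z=Z_0$. The ratios $Z_t(z)/Z_t(z')$ depend only on the noise before time $t$. They are bounded by ratios of entries of $\cZ_{t,t-1}$, so they have all moments. This justifies the differentiations of expectations below.

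In Sections~\ref{s.disc}, \ref{s.unif}, \ref{s.upper} and~\ref{s.lower}, $h=\log Z$ and $\gamma$ refer to the scheme.

For $f_i\in\cQ_{-\theta}$ and $s\le0$ define
\[
f_{i,s}=\cZ_{0,s}^*f_i,\qquad N_i=\la Z,f_i\ra=\la Z_s,f_{i,s}\ra,\qquad \mu_{i,s}=Z_sf_{i,s}/N_i .
\]
Thus $\eps\mu_{i,s}$ is a probability measure on the discrete circle. We drop the index $s$ when it is zero or clear from the context. The function $f_{i,s}$ depends only on the noise in $[s,0]$. By time reversal in the Feynman--Kac formula, it solves \eqref{e.lattice} in the variable $-s$, driven by the reversed Brownian motions. The noise cancels in the product $Z_sf_{i,s}$, and pathwise
\begin{equation}\label{e.mudot}
\dot\mu_i:=\partial_s\mu_i=(f_i\,HZ-Z\,Hf_i)/N_i .
\end{equation}

It\^o's formula for $\log\la Z_t,f_0\ra$ and stationarity give, for every $f_0\in\cQ_{-\theta}$,
\begin{equation}\label{e.gamma}
\gamma=\EE\Big[\frac{\la Z,Hf_0\ra}{N_0}-\frac12\la\mu_0,\mu_0\ra\Big].
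\end{equation}
The choice $f_0(z)=e^{-\theta z}$ shows that $\gamma\le\max V+\theta^2$. In particular $\gamma-V\le2\Theta^2$.

\subsection{Tilted measures}

A \emph{weight} is a positive multiple of a finite product $\prod_i\la Z,f_i\ra^{p_i}$, with $f_i\in\cQ_{-\theta}$ and $p_i\in\R$. Its \emph{degree} is $\sum p_i$ and its \emph{order} is $\sum|p_i|$. The value $Z(z)$ is a weight of degree and order one. A weight of degree zero does not depend on the normalization of $Z$.

For $n\ge1$, let $K_n\in[0,\infty]$ be the smallest constant such that
\begin{equation}\label{e.K}
\EE[Z(z)\Gamma]\le e^{K_n|z-z'|}\,\EE[Z(z')\Gamma],\qquad z,z'\in\eps\bZ,
\end{equation}
for all weights $\Gamma$ of degree $-1$ and order at most $n$. By independence, \eqref{e.K} also applies to $Z_s$ when the functions defining $\Gamma$ depend on the noise after time $s$. We use this repeatedly.

Here is a first consequence. Let $G$ be a weight of degree zero and order at most $n$, and let $J$ be an interval of length $a$. For $z\in J$,
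\begin{equation}\label{e.overlap}
\EE\Big[G\mu_0(z)\frac{Z(z)}{\la Z,1_J\ra}\Big]\le\frac{e^{aK_{n+3}}}{a}\,\EE[G\mu_0(z)] .
\end{equation}
To see this, apply \eqref{e.K} to $\Gamma=G\mu_0(z)/\la Z,1_J\ra$ and average over $z'\in J$.

\subsection{The first meeting of two polymers}

Given the noise, a \emph{polymer} is the Markov chain that runs backward in time and jumps from $z$ to $z\pm\eps$ at the rate
\begin{equation}\label{e.rates}
\frac{Z_s(z\pm\eps)}{2\eps^2Z_s(z)} .
\end{equation}
By \eqref{e.mudot}, a polymer with law $\eps\mu_i$ at time $0$ has law $\eps\mu_{i,s}$ at time $s$, modulo $\ell$.

Let $X^0$ and $X^i$ be independent polymers started from $\eps\mu_0$ and $\eps\mu_i$. They meet on the circle almost surely, because in each unit of time they do so with a probability bounded below by a positive stationary random variable. Put $\sigma=1$ if $X^0$ is one step to the right of $X^i$ just before the first meeting, $\sigma=-1$ if it is one step to the left, and $\sigma=0$ if they start at the same site. Write $P$ and $E$ for probability and expectation given the noise. Define
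\begin{gather*}
W_s(z)=f_{0,s}(z+\eps)f_{i,s}(z)-f_{0,s}(z)f_{i,s}(z+\eps),\\
F_\pm=\frac12\int_{-\infty}^0\sum_z (W_s(z))_\pm\,\frac{Z_s(z+\eps)^2+Z_s(z)^2}{N_0N_i}\,ds,\\
\kappa_{0i}=\frac1{2\eps}\int_{-\infty}^0\sum_z W_s(z)\,\frac{Z_s(z+\eps)^2-Z_s(z)^2}{N_0N_i}\,ds .
\end{gather*}

\begin{lemma}\label{l.meet}
We have $F_\pm\le P(\sigma=\pm1)$ and $F_+-F_-=E\sigma$. If $G$ is a weight of degree zero and order at most $n$, then
\begin{equation}\label{e.kappa}
|\EE[G\kappa_{0i}]|\le\min(K_{n+3},\eps^{-1})\,\EE G .
\end{equation}
\end{lemma}

\begin{proof}
Let $Q_s(z,z')$ be the $P$-probability that $X_s^0=z$ and $X^i_s=z'$ on the circle and that the two have not met in $[s,0]$. After a meeting the two polymers are exchangeable. Hence
\[
Q_s(z,z')-Q_s(z',z)=\eps^2[\mu_{0,s}(z)\mu_{i,s}(z')-\mu_{0,s}(z')\mu_{i,s}(z)].
\]
In particular,
\[
Q_s(z+\eps,z)-Q_s(z,z+\eps)=\eps^2Z_s(z)Z_s(z+\eps)W_s(z)/(N_0N_i).
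\]
By \eqref{e.rates}, two polymers at the ends of the bond $\{z,z+\eps\}$ meet at the rate
\[
\frac{Z_s(z+\eps)^2+Z_s(z)^2}{2\eps^2Z_s(z)Z_s(z+\eps)} .
\]
Multiplying by this rate, summing and integrating gives the claims on $F_\pm$. It follows that $F_++F_-\le1$, and therefore $|\kappa_{0i}|\le\eps^{-1}$.

Next fix $s$ and condition on the noise in $[s,0]$. This fixes $W_s$. It also makes $G/(N_0N_i)$ a weight in $Z_s$, of degree $-2$ and order at most $n+2$. Let $\psi(z)$ be the conditional expectation of $Z_s(z)^2G/(N_0N_i)$. Moving the two factors $Z_s(z)$ one at a time with \eqref{e.K}, we get $|\log\psi(z+\eps)-\log\psi(z)|\le2\eps K_{n+3}$. Thus
\begin{equation}\label{e.psi}
|\psi(z+\eps)-\psi(z)|\le\eps K_{n+3}\,[\psi(z+\eps)+\psi(z)] .
\end{equation}
Consequently $|\EE[G\kappa_{0i}]|\le K_{n+3}\,\EE[G(F_++F_-)]\le K_{n+3}\,\EE G$.
\end{proof}

\subsection{The energy identity}

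Let $G=\prod_iN_i^{p_i}$ be a weight of degree zero, and let $f_0\in\cQ_{-\theta}$. The index $0$ is allowed to occur in the product. With $\pi=\sum_ip_i\mu_i$, define the energy of the polymer $X^0$ by
\[
\cE=\frac{\la HZ,f_0\ra}{N_0}+\frac12\la\mu_0,\pi-\mu_0\ra .
\]

\begin{proposition}\label{p.energy}
We have
\[
\EE[G\cE]=\gamma\,\EE G-\frac12\sum_ip_i\,\EE[G\kappa_{0i}] .
\]
\end{proposition}

\begin{proof}
Let $\cE_s$ be defined like $\cE$, with $Z_s$ and $f_{i,s}$ in place of $Z$ and $f_i$. The weight $G$ is unchanged by this substitution.

\emph{Step 1: the derivative in $s$.} Let $\cL^+$ be the generator of \eqref{e.lattice}, acting on $Z$. Let $\cL^-$ be the generator of the same equation acting on all the $f_i$, with a common noise. Since $Z_s$ and $(f_{i,s})_i$ depend on disjoint parts of the noise,
\[
\frac d{ds}\EE[G\cE_s]=\EE\big[(\cL^+-\cL^-)(G\cE)\big],
\]
with the right side evaluated at time $s$. Write $D_z=Z(z)\partial_{Z(z)}$ and $\tilde D_z=\sum_if_i(z)\partial_{f_i(z)}$. The second order parts of $\cL^+$ and $\cL^-$ are
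\[
\frac1{2\eps}\sum_z(D_z^2-D_z)\qquad\text{and}\qquad\frac1{2\eps}\sum_z(\tilde D_z^2-\tilde D_z).
\]
They agree on functions of the products $Z(z)f_i(z)$. On such functions, $\cL^+-\cL^-$ therefore acts as the time derivative \eqref{e.mudot}. This gives
\begin{equation}\label{e.second}
(\cL^+-\cL^-)\big(\tfrac12G\la\mu_0,\pi-\mu_0\ra\big)
=G\big[\tfrac12\la\dot\mu_0,\pi\ra+\tfrac12\la\mu_0,\dot\pi\ra-\la\dot\mu_0,\mu_0\ra\big].
\end{equation}

The other part of $G\cE$ is $A\Gamma$, where $A=\la HZ,f_0\ra$ and $\Gamma=G/N_0$. Because $H$ is symmetric, the first order part of $\cL^+-\cL^-$ annihilates both $A$ and $\Gamma$. Because $A$ is bilinear, $D_z^2A=D_zA$ and $\tilde D_z^2A=\tilde D_zA$. Moreover,
\[
D_z\Gamma=\tilde D_z\Gamma=\eps(\pi-\mu_0)(z)\,\Gamma,\qquad D_zA-\tilde D_zA=-\eps N_0\,\dot\mu_0(z).
\]
Only the cross terms remain, and
\[
(\cL^+-\cL^-)(A\Gamma)=\frac1\eps\sum_z(D_zA-\tilde D_zA)D_z\Gamma=-G\la\dot\mu_0,\pi-\mu_0\ra .
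\]
Adding this to \eqref{e.second}, we obtain
\begin{equation}\label{e.deriv}
\frac d{ds}\EE[G\cE_s]=\frac12\sum_ip_i\,\EE\big[G\big(\la\mu_0,\dot\mu_i\ra-\la\dot\mu_0,\mu_i\ra\big)\big].
\end{equation}
By \eqref{e.mudot} and a summation by parts,
\[
\la\mu_0,\dot\mu_i\ra-\la\dot\mu_0,\mu_i\ra
=\frac{\la Z^2,f_iHf_0-f_0Hf_i\ra}{N_0N_i}
=-\frac1{2\eps}\sum_zW(z)\frac{Z(z+\eps)^2-Z(z)^2}{N_0N_i}.
\]
So the integral of \eqref{e.deriv} over $s\le0$ is $-\frac12\sum_ip_i\EE[G\kappa_{0i}]$.

\emph{Step 2: the far past.} It remains to show that $\EE[G\cE_s]\to\gamma\EE G$ as $s\to-\infty$. By Birkhoff contraction, $\mu_{i,s}-\mu_{0,s}\to0$. Since $\sum p_i=0$, the bounded term $\la\mu_{0,s},\pi_s\ra$ tends to zero. Let $\cE^0_s$ be $\cE_s$ without this term. It has mean $\gamma$ by \eqref{e.gamma}, and its moments are bounded uniformly in $s$.

Replace $Z_s$ and $f_{0,s}$ by solutions started from fixed data at the times $s-m$ and $s+m$. By contraction, this changes $\cE_s^0$ by an amount that tends to zero in $L^2$ as $m\to\infty$, uniformly in $s\le-m$. Similarly, $G$ is approximated in $L^2$ by a function of the noise in $[-m,0]$. The two approximations are independent when $s<-2m$. Hence $\EE[G\cE^0_s]\to\gamma\EE G$.
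\end{proof}

\section{Estimates uniform in the volume}\label{s.unif}

We now bound $K_n$ and deduce the lattice form of Theorem~\ref{t.general}. All constants are independent of $\eps$.

\subsection{Tilted slopes}

\begin{proposition}\label{p.slope}
There is a universal $C$ such that $K_n\le C(n+\Theta)$ for all $n\ge1$.
\end{proposition}

\begin{proof}
Let $\Gamma=\prod_iN_i^{p_i}$ have degree $-1$ and order at most $n$. Put
\[
\phi(z)=\EE[Z(z)\Gamma],\qquad R(z)=\sum_i|p_i|\,\EE[Z(z)\Gamma\mu_i(z)] .
\]
Apply Proposition~\ref{p.energy} with $f_0=1_{\{z\}}$ and $G=Z(z)\Gamma$. In this case
\[
\cE=\frac{HZ(z)}{Z(z)}+\frac12\sum_ip_i\mu_i(z).
\]
Together with \eqref{e.kappa}, this gives
\begin{equation}\label{e.schr}
\big|\Delta_\eps\phi(z)-2(\gamma-V(z))\phi(z)\big|\le(n+1)\min(K_{n+4},\eps^{-1})\,\phi(z)+R(z).
\end{equation}

Since $\mu_i\le\eps^{-1}$, we have $R\le n\phi/\eps$. So \eqref{e.schr} implies $\phi(z+\eps)+\phi(z-\eps)\le(3+2n\eps)\phi(z)$. This yields the preliminary bound
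\begin{equation}\label{e.apriori}
K_n\le\eps^{-1}\log(3+2n\eps)\le2\eps^{-1}+n .
\end{equation}

For a better bound on $R$, note that $\Gamma\mu_i(z)$ is zero or a weight of degree $-1$ and order at most $n+2$. By \eqref{e.K},
\[
\EE[Z(z)\Gamma\mu_i(z)]\le e^{K_{n+4}|z-z_0|}\,\EE[Z(z_0)\Gamma\mu_i(z)].
\]
Each $\eps\mu_i$ has mass one per period, and $\ell\ge1$. Hence, for $r\in\eps\bZ$ with $r>0$,
\begin{equation}\label{e.R}
\eps\sum_{z_0\le z<z_0+r}R(z)\le n(1+r)e^{rK_{n+4}}\phi(z_0).
\end{equation}

We claim that, with a universal constant,
\begin{equation}\label{e.rec}
K_n\le\tfrac16K_{n+4}+C(n+\Theta).
\end{equation}
Let $c_0>0$ be a small universal constant. If $\eps(n+\Theta)>c_0$, the claim follows from \eqref{e.apriori}. Otherwise put $K=\max(K_{n+4},\Theta)$. Then $\eps K\le3$ by \eqref{e.apriori}, so we can choose $r\in\eps\bZ$ with $12\le rK\le15$. In particular $r\le15/\Theta$, and $\phi\le e^{15}\phi(z_0)$ on $[z_0,z_0+r]$. By \eqref{e.schr} and \eqref{e.R},
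\[
\eps\sum_{z_0<z<z_0+r}(\Delta_\eps\phi(z))_+\le C(n+\Theta)\phi(z_0).
\]
The discrete Taylor formula now gives
\[
0<\phi(z_0+r)\le\phi(z_0)+\frac r\eps\,[\phi(z_0+\eps)-\phi(z_0)]+Cr(n+\Theta)\phi(z_0).
\]
Therefore, if $c_0$ is small enough,
\[
1-\frac{\phi(z_0+\eps)}{\phi(z_0)}\le\frac{\eps K}{12}+C\eps(n+\Theta)\le\frac12 .
\]
Since $-\log(1-u)\le2u$ for $0\le u\le\frac12$, we conclude that
\[
\eps^{-1}\log\frac{\phi(z_0)}{\phi(z_0+\eps)}\le\frac K6+2C(n+\Theta).
\]
The same argument applies to the left of $z_0$, and \eqref{e.rec} follows.

Finally, iterate \eqref{e.rec}. The remainder $6^{-j}K_{n+4j}$ tends to zero by \eqref{e.apriori}. Thus $K_n\le C\sum_{j\ge0}6^{-j}(n+4j+\Theta)$, which proves the proposition.
\end{proof}

\subsection{Increments in space}

Let $G$ be a weight of degree zero and order at most $n$, and let $0<q\le1$. By H\"older's inequality and \eqref{e.K},
\[
\EE\big[G\,(Z(z')/Z(z))^q\big]\le e^{qK_{n+1}|z-z'|}\,\EE G .
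\]
For $p>0$, build up $(Z(x)/Z(y))^p$ from $G=1$ in portions $q\le1$. All the intermediate weights have order at most $2p$. We obtain
\[
\EE[(Z(x)/Z(y))^p]\le\exp\{pK_{2p+1}|x-y|\}.
\]
For $p<0$, exchange $x$ and $y$. By Proposition~\ref{p.slope}, this proves \eqref{e.space} for the scheme.

For an interval $J\ni x$ of length $a$, put $\bar h(t)=\log(a^{-1}\la Z_t,1_J\ra)$. For $|p|\ge1$ the map $u\mapsto u^p$ is convex, so Jensen's inequality and \eqref{e.space} give
\begin{equation}\label{e.smooth}
\EE\,e^{p(\bar h(t)-h(t,x))}\le e^{C|p|(|p|+\Theta)a},\qquad |p|\ge1 .
\end{equation}

\subsection{Increments in time}

Given $f,f_1\in\cQ_{-\theta}$, $p\in\R$ and $t\ge0$, let
\[
f_0=\cZ^*_{t,0}f,\qquad G=\Big(\frac{N_0}{N_1}\Big)^p=\Big(\frac{\la Z_t,f\ra}{\la Z_0,f_1\ra}\Big)^p,\qquad \cM_p(t)=\EE G .
\]

\begin{lemma}\label{l.twotime}
We have
\[
\cM_p'(t)=p\gamma\,\cM_p(t)+\frac{p^2}2\,\EE\big[G\big(\la\mu_0,\mu_1\ra+\kappa_{01}\big)\big].
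\]
\end{lemma}

\begin{proof}
The function $f_0$ is independent of $Z$. It has the law of the diffusion with generator $\cL^-$, started at $f$ and run for time $t$. Hence
\[
\cM_p'(t)=p\,\EE\Big[G\Big(\frac{\la HZ,f_0\ra}{N_0}+\frac{p-1}2\la\mu_0,\mu_0\ra\Big)\Big].
\]
Here $\pi=p\mu_0-p\mu_1$, so the expression in parentheses equals $\cE+\frac p2\la\mu_0,\mu_1\ra$. Apply Proposition~\ref{p.energy} conditionally on $f_0$, and note that $\kappa_{00}=0$.
\end{proof}

Take $f=f_1=1_J$, where $J\ni x$ has length $a\le1$. Let $|p|\le1/a$, so that $aK_{2|p|+3}\le C\Theta$. Lemma~\ref{l.twotime}, \eqref{e.overlap} and \eqref{e.kappa} give
\begin{equation}\label{e.mgf}
\EE\,e^{p(\bar h(t)-\bar h(0)-\gamma t)}\le e^{C(\Theta)p^2t/a}.
\end{equation}
If $a=\eps$, this holds for all $p$, because $\la\mu_0,\mu_1\ra$ and $|\kappa_{01}|$ are at most $\eps^{-1}$.

For $t\ge\eps^2$, let $a$ be the largest multiple of $\eps$ not exceeding $\min(1,\sqrt t)$. Use \eqref{e.mgf} with $p=\pm\sqrt{a/t}$ and \eqref{e.smooth} with $p=\pm a^{-1/2}$. We get
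\[
\|h(t,x)-h(0,x)-\gamma t\|_k\le C\big(\sqrt{t/a}+\sqrt a\big)\le C(t^{1/4}+t^{1/2}).
\]
For $0<t<\eps^2$, take $a=\eps$. Then $\bar h(t)=h(t,x)$, and \eqref{e.mgf} gives the bound $C\sqrt{t/\eps}\le Ct^{1/4}$. This proves \eqref{e.time} for the scheme.

Dyadic chaining, applied to \eqref{e.time} with an exponent larger than $4$, now yields
\begin{equation}\label{e.max}
\Big\|\sup_{0\le T\le S}|h(-T,x)-h(0,x)+\gamma T|\Big\|_k\le C(k,\Theta)\sqrt S,\qquad S\ge1 .
\end{equation}

\section{The continuum limit: proof of Theorem~\ref{t.general}}\label{s.cont}

In this section $h_\eps$ and $\gamma_\eps$ refer to the scheme, with $h_\eps$ interpolated linearly in space.

By the lattice version of \eqref{e.space} and Kolmogorov's criterion, the profiles $h_\eps(0,\cdot)-h_\eps(0,0)$ are tight in $C[0,\ell]$. Along a convergent subsequence, use Skorokhod's representation for these profiles, and drive all equations by the same independent noise for $t\ge0$. Lemma~\ref{l.conv} then shows that the limiting law is invariant for \eqref{e.kpz}. So it is the law of $\fh$.

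The same lemma shows that the finite dimensional distributions of $h_\eps(t,x)-h_\eps(0,0)$, $t\ge0$, converge to those of $h(t,x)-h(0,0)$. The bounds of Section~\ref{s.unif} give uniform integrability. Hence all moments converge, and
\begin{equation}\label{e.gconv}
\gamma_\eps(V,\theta)\to\gamma(V,\theta).
\end{equation}
The estimates \eqref{e.space} and \eqref{e.time} pass to the limit. This proves Theorem~\ref{t.general}. \qed

\medskip
For the same reason, it suffices to prove Theorems~\ref{t.upper} and~\ref{t.lower} for the scheme, for all small $\eps$, with constants independent of $\eps$. We shall need two bounds on the growth speed.

\begin{lemma}\label{l.speed}
We have $\gamma(V,\theta)\ge\gamma(0,0)+\frac12\theta^2+\bar V$. If $V\ge b$ on an interval of length one, then
\[
\gamma(V,0)\ge b-C(1+\|V\|_\infty)^{1/2},
\]
with $C$ universal. In particular $-C\le\gamma(0,0)\le0$.
\end{lemma}

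\begin{proof}
By the Feynman--Kac formula and H\"older's inequality, $\gamma_\eps$ is a convex function of $V$. It is invariant under lattice translations of $V$, and adding a constant to $V$ adds the same constant to $\gamma_\eps$. Averaging over translations and using \eqref{e.gconv}, we get $\gamma(V,\theta)\ge\gamma(0,\theta)+\bar V$. By \eqref{e.gal}, $\gamma(0,\theta)=\gamma(0,0)+\frac12\theta^2$.

Now let $\theta=0$ and $V\ge b$ on $[z_0,z_0+1]$. In \eqref{e.gamma}, take $f_0(z)=\sin\pi(z-z_0)$ on this interval and $f_0=0$ on the rest of the circle. Then $Hf_0\ge(b-\pi^2/2)f_0$. Let $a$ be the largest multiple of $\eps$ not exceeding $1/(4\Theta)$. Every site $z$ belongs to an interval $J$ of length $a$ on which $f_0\ge f_0(z)/2$. Thus $\mu_0(z)\le2Z(z)/\la Z,1_J\ra$. By \eqref{e.overlap} and Proposition~\ref{p.slope}, $\EE\la\mu_0,\mu_0\ra\le C\Theta$. This proves the second bound. The inequality $\gamma(0,0)\le0$ was noted after \eqref{e.gamma}.
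\end{proof}

\section{The diffusive upper bound: proof of Theorem~\ref{t.upper}}\label{s.upper}

We work with the scheme. Let $Z^*$ be the stationary solution with potential $V^*$ and slope zero, driven by the same noise as $Z$. Starred quantities refer to $Z^*$. By \eqref{e.gconv}, we may assume that $\gamma\ge\gamma^*+\delta/2$. After rounding, $x$ and $w$ belong to $\eps\bZ$. Put $x_-=x+w-\ell$, fix a site $y\in(x_-,x)$, and write
\[
d=x-y,\qquad D=h(0,y)-h(0,x).
\]
By \eqref{e.space}, for every $k$,
\begin{equation}\label{e.crude}
\|D\|_k\le C(\sqrt d+d),\qquad \PP(|D|>C_1d)\le2e^{-d}.
\end{equation}
The same holds for $D^*$. This settles the case $d\le1$, so assume $d>1$.

\subsection{First passage decomposition}

On the interval $(x_-,x)$, view $Z$ as the solution of a Dirichlet problem with boundary values $Z_t(x_-)$ and $Z_t(x)$. Variation of constants gives
\begin{equation}\label{e.fp}
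Z_0(y)=\sum_{e\in\{x_-,x\}}\int_0^\infty k_e(T)\,Z_{-T}(e)\,dT .
\end{equation}
Here $k_e(T)\ge0$ is $1/(2\eps^2)$ times the Dirichlet propagator over $[-T,0]$, between $y$ and the interior neighbor of $e$. It depends only on the noise in $[-T,0]$, does not depend on $\theta$, and increases with $V$. Since $V\le V^*$ on the interval,
\begin{equation}\label{e.fpstar}
Z^*_0(y)\ge\sum_e\int_0^\infty k_e(T)\,Z^*_{-T}(e)\,dT .
\end{equation}
To justify the infinite horizon in \eqref{e.fp}, start the formula at time $-T$. By the same comparison, the initial data contribute at most $Z_0^*(y)\max_{x_-<z<x}Z_{-T}(z)/Z^*_{-T}(z)$. This tends to zero in probability, because $\gamma>\gamma^*$.

Write the boundary values as
\[
Z_{-T}(e)=Z_0(x)\exp\{c_e-\gamma T+\beta_e(T)\},\qquad c_x=0,\quad c_{x_-}=-\theta\ell\le0 .
\]
Then $\beta_x(T)=h(-T,x)-h(0,x)+\gamma T$ and $\beta_{x_-}(T)=h(-T,x+w)-h(0,x)+\gamma T$. By \eqref{e.max} and \eqref{e.space}, for every $k$,
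\begin{equation}\label{e.beta}
\Big\|\max_e\sup_{T\le S}|\beta_e(T)|\Big\|_k\le C\sqrt S,\qquad S\ge1 .
\end{equation}
The same holds for $\beta_e^*$.

Let $S=Md$, where $M\ge1$ is a constant with $\delta M/4\ge2C_1+1$. Let $\Omega_0$ be the event that the times $T>S$ contribute at most one half of \eqref{e.fp}.

\begin{lemma}\label{l.ballistic}
For every $k$, we have $\PP(\Omega_0^c)\le C_kd^{-k}$.
\end{lemma}

\begin{proof}
By \eqref{e.fpstar}, the fraction of \eqref{e.fp} contributed by $T>S$ is at most
\[
\frac{Z_0^*(y)}{Z_0(y)}\max_e\sup_{T>S}\frac{Z_{-T}(e)}{Z^*_{-T}(e)}
\le\exp\Big\{D^*-D+\max_e\sup_{T>S}\Big[-\frac\delta2T+\beta_e(T)-\beta_e^*(T)\Big]\Big\}.
\]
Apply \eqref{e.beta} and Markov's inequality on each block $[2^jS,2^{j+1}S]$, and sum over $j\ge0$. Outside an event of probability $C_kS^{-k}$, we get $|\beta_e(T)|+|\beta_e^*(T)|\le\delta T/4$ for both $e$ and all $T>S$. By \eqref{e.crude}, $D^*-D\le2C_1d$ outside an event of probability $4e^{-d}$. Off these two events, the fraction is at most $e^{-d}<\frac12$.
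\end{proof}

\subsection{Resampling the noise}

The random variable
\[
\Lambda=\log\sum_e\int_0^Sk_e(T)\,e^{c_e-\gamma T}\,dT
\]
depends only on the noise in $[-S,0]$. On $\Omega_0$, formula \eqref{e.fp} gives
\begin{equation}\label{e.DL}
|D-\Lambda|\le\log2+\max_e\sup_{T\le S}|\beta_e(T)| .
\end{equation}

First replace the noise before time $-S$ by an independent copy, and mark the resulting quantities by a prime. This does not change $\Lambda$. On $\Omega_0\cap\Omega_0'$ we use \eqref{e.DL} and \eqref{e.beta}. On the complement we use \eqref{e.crude}, Lemma~\ref{l.ballistic} and the Cauchy--Schwarz inequality. The result is
\[
\|D-D'\|_k\le C\sqrt d .
\]

Next replace also the noise in $[-S,0]$, and mark the resulting quantities by a double prime. Then $D''$ is an independent copy of $D$. We may normalize the solutions so that $h'(-S,\cdot)=h''(-S,\cdot)$. For every site $z$, the difference $h'(0,z)-h''(0,z)$ is then a difference of two increments over the time $S$, both with mean $\gamma S$. By \eqref{e.time},
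\[
\|D'-D''\|_k\le C\sqrt S\le C\sqrt d .
\]
Therefore $\|D-\EE D\|_k\le\|D-D''\|_k\le C\sqrt d$. This proves Theorem~\ref{t.upper}. \qed

\subsection{Proof of Corollary~\ref{c.cases}}

For (a), reflection and periodicity reduce the claim to $\theta\ge0$ and $x-\ell\le y\le x$. Apply Theorem~\ref{t.upper} with $w=0$. Under the first hypothesis take $V^*\equiv\max V$, and use Lemma~\ref{l.speed} to check \eqref{e.gap}. Under the second take $V^*=V$.

For (b), Theorem~\ref{t.general} covers $|y|\le w+1$. For $y<-w-1$, apply Theorem~\ref{t.upper} with $x=0$ and $V^*=0$. For $y>w+1$, apply its mirror image at the point $w$, and bound $\fh(w)$ by Theorem~\ref{t.general}. \qed

\section{The diffusive lower bound: proof of Theorem~\ref{t.lower}}\label{s.lower}

By reflection we may take $\theta>0$. Assume that $\theta^2\ge C_0(1+\|V\|_\infty)$, where $C_0$ is a large universal constant. Then $\Theta\le2\theta$. By Lemma~\ref{l.speed} and \eqref{e.gconv}, we have $\gamma\ge\frac12\theta^2-\|V\|_\infty-C$ for small $\eps$. All constants in this section are universal and independent of $C_0$.

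We show that the variance of $h(t,y)-h(0,y+r)$ decreases at a rate of order $\theta$, for a time of order $r/\theta$. Its initial value must then be at least of order $r$.

\subsection{The sign of the tilted slope}

\begin{lemma}\label{l.sign}
If $\Gamma$ is a weight of degree $-1$ and order at most $3$, then $\phi(z)=\EE[Z(z)\Gamma]$ satisfies $\phi(z+\eps)\ge e^{\eps\theta/2}\phi(z)$ for all $z$.
\end{lemma}

\begin{proof}
The function $u(z)=\eps^{-1}\log(\phi(z+\eps)/\phi(z))$ is periodic with mean $\theta$. Also $|u|\le C\theta$, by Proposition~\ref{p.slope}. Since $\eps\theta^2\le1$, Taylor's formula gives
\[
\frac{\Delta_\eps\phi(z)}{\phi(z)}=\frac{u(z)-u(z-\eps)}\eps+\frac{u(z)^2+u(z-\eps)^2}2+O(\theta).
\]
Let $\rho=R/\phi$. For large $C_0$, \eqref{e.schr} yields
\begin{equation}\label{e.ricc}
u(z)-u(z-\eps)\ge\eps\Big[\frac78\theta^2-\frac{u(z)^2+u(z-\eps)^2}2-\rho(z)\Big].
\end{equation}
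Apply \eqref{e.R} on pieces of length about $1/\theta$. It shows that the sum of $\eps\rho$ over any interval of length $r$ is at most $C(1+\theta r)$. In particular, $u$ drops by at most $C$ in one step.

Suppose that $u<\theta/2$ somewhere. Since $u\ge\theta$ somewhere, there are sites $z_0<z_1$ such that $u(z_0)\ge3\theta/4$, $u(z_1)<\theta/2$, and $\theta/2\le u<3\theta/4$ strictly between them. By the one step bound, $u^2\le\frac58\theta^2$ on $[z_0,z_1]$. Summing \eqref{e.ricc}, we find
\[
-\frac\theta4>u(z_1)-u(z_0)\ge\Big(\frac{\theta^2}4-C\theta\Big)(z_1-z_0)-C .
\]
This is impossible if $C_0$ is large.
\end{proof}

\subsection{The displacement of a polymer}

Let $a$ be the largest multiple of $\eps$ not exceeding $1/(4\Theta)$, and put $J_y=[y,y+a)\cap\eps\bZ$. The \emph{polymer from} $(t,y)$ is the chain \eqref{e.rates} on $\eps\bZ$, started at time $t$ with law proportional to $Z_t$ on $J_y$. From now on $\PP$ and $\EE$ include the average over the polymers.

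\begin{lemma}\label{l.disp}
Let $X$ be the polymer from $(t,y)$. If $|\varphi'|,|\varphi''|\le1$, then $|\partial_s\EE\varphi(X_s)|\le C\theta$ for $s<t$.
\end{lemma}

\begin{proof}
We have $P(X_s=z)=g(z)Z_s(z)/N$, where $N=\la Z_t,1_{J_y}\ra$ and $g\ge0$ depends only on the noise in $[s,t]$. Thus
\[
-\partial_s\EE\varphi(X_s)=\frac1{2\eps^2}\sum_{z\in\eps\bZ}\sum_\pm\EE\Big[g(z)\frac{Z_s(z\pm\eps)}N\Big]\,[\varphi(z\pm\eps)-\varphi(z)] .
\]
By \eqref{e.K}, the expectation on the right equals $(1+O(\eps\theta))\PP(X_s=z)$. The leading part contributes $\frac12\EE\Delta_\eps\varphi(X_s)$, and the error contributes $O(\theta)$.
\end{proof}

\subsection{The decrease of the variance}

Let $r\in\eps\bZ$ with $2\le r\le\ell/4$. Put $\bar h(t,y)=\log(a^{-1}\la Z_t,1_{J_y}\ra)$ and
\[
v_y(t)=\Var\big(\bar h(t,y)-\bar h(0,y+r)\big).
\]
Use Lemma~\ref{l.twotime} with $f=1_{J_y}$ and $f_1=1_{J_{y+r}}$. Integrate the resulting equation for $\log\cM_p$ in time, divide by $p^2$, and let $p\to0$. This gives
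\begin{equation}\label{e.vprime}
v_y'(t)=\EE\la\mu_0,\mu_1\ra+\EE\kappa_{01}.
\end{equation}

Let $X^0$ and $X^1$ be independent polymers from $(t,y)$ and $(0,y+r)$, and let $\sigma$ describe their first meeting on the circle, as in Lemma~\ref{l.meet}. Consider the event $\mathcal B=\{|X_0^0-y|\ge r/2\}$. Lemma~\ref{l.disp}, with $\varphi(z)=(1+(z-y)^2)^{1/2}$, gives
\begin{equation}\label{e.B}
\EE|X^0_0-y|\le C(1+\theta t),\qquad \PP(\mathcal B)\le C(1+\theta t)/r .
\end{equation}
Off $\mathcal B$, the point $X_0^0$ is not in $J_{y+r}+\ell\bZ$. So \eqref{e.overlap} shows that $\EE\la\mu_0,\mu_1\ra\le C\theta\,\PP(\mathcal B)$.

To estimate $\kappa_{01}$, return to the function $\psi$ in the proof of Lemma~\ref{l.meet}, with $G=1$. Two applications of Lemma~\ref{l.sign} give $\psi(z+\eps)\ge e^{\eps\theta}\psi(z)$. Together with \eqref{e.psi},
\[
\frac{\eps\theta}4\le\frac{\psi(z+\eps)-\psi(z)}{\psi(z+\eps)+\psi(z)}\le C\eps\theta .
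\]
Hence $\EE\kappa_{01}\le C\theta\,\EE F_+-\frac\theta4\EE F_-$. By Lemma~\ref{l.meet}, $\EE F_+\le\PP(\sigma=1)$ and $\EE F_-\ge-\EE\sigma\ge1-2\PP(\sigma\ne-1)$. So \eqref{e.vprime} becomes
\begin{equation}\label{e.vprime2}
v_y'(t)\le-\frac\theta4+C\theta\,[\PP(\mathcal B)+\PP(\sigma\ne-1)] .
\end{equation}

It remains to show that the polymers rarely meet by going around the circle. Let $I\in\ell\bZ$ be the value of $X^1-X^0$ at their first meeting. Off $\mathcal B$ we have $0<X^1_0-X_0^0<\ell$, and so $I=\ell\,1_{\{\sigma\ne-1\}}$. On $\mathcal B$ we have $I\ge-\ell-|X_0^0-y|$. Therefore
\begin{equation}\label{e.side}
\PP(\sigma\ne-1)\le2\PP(\mathcal B)+\ell^{-1}\big(\EE I+\EE|X_0^0-y|\big).
\end{equation}

The rates \eqref{e.rates} are periodic, so after the meeting the increments of the two polymers have the same conditional law. Before the meeting, $|X^1-X^0|\le|X^1_0-X^0_0|+\ell$. By dominated convergence,
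\[
\EE I=\lim_{T\to\infty}\EE[X^1_{-T}-X^0_{-T}]=\lim_{T\to\infty}\big[r+\chi_T(y+r)-\chi_{T+t}(y)\big].
\]
Here $\chi_T(y)=\EE X_{-T}-y$ for the polymer $X$ from $(0,y)$, and we used stationarity in time. The function $\chi_T$ is periodic, and $|\partial_T\chi_T|\le C\theta$ by Lemma~\ref{l.disp}. So the average of $\EE I$ over $y$ in one period is at most $r+C\theta t$.

Let $v(t)$ be the average of $v_y(t)$ over one period. Combining \eqref{e.B}, \eqref{e.vprime2} and \eqref{e.side}, we obtain
\[
v'(t)\le-\frac\theta4+C\theta\Big(\frac{1+\theta t}r+\frac r\ell\Big).
\]
There is thus a universal $c>0$ such that $v'(t)\le-\theta/8$ whenever $c^{-1}\le r\le c\ell$ and $t\le cr/\theta$. Since $v\ge0$, it follows that $v(0)\ge cr/8$.

Finally, \eqref{e.smooth} with $p=\pm1$ gives $\|\bar h(0,y)-h(0,y)\|_2\le C$. Hence the average over $y$ of $\Var(h(0,y+r)-h(0,y))$ is at least $cr/16-C$. Letting $\eps\to0$ and adjusting the constants proves Theorem~\ref{t.lower}. \qed

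\appendix

\section{Convergence of the scheme}

The following statement is a standard type of lattice approximation; compare \cite{Gy98}. Here $\ell$, $V$ and $\theta$ are fixed. Set $B_z(t)=\eps^{-1/2}\xi([0,t]\times[z,z+\eps))$, and let $x_\eps=\eps\lfloor x/\eps\rfloor$.

\begin{lemma}\label{l.conv}
Let $Z^\eps$ solve \eqref{e.lattice} and let $Z$ solve \eqref{e.she}, with deterministic initial data. Suppose that $Z(0,\cdot)$ is continuous and that $Z^\eps_0(x_\eps)\to Z(0,x)$ locally uniformly. Then $Z_t^\eps(x_\eps)\to Z(t,x)$ in $L^2(\PP)$, for all $t\ge0$ and $x\in\R$.
\end{lemma}

\begin{proof}
The periodic function $U^\eps(t,x)=e^{-\theta x_\eps}Z^\eps_t(x_\eps)$ satisfies
\[
U^\eps(t,x)=\int_\bT g^\eps_t(x,y)U^\eps(0,y)\,dy+\int_0^t\!\!\int_\bT g^\eps_{t-s}(x,y)U^\eps(s,y)[V(y_\eps)+\xi(s,y)]\,dy\,ds,
\]
where
\[
g_t^\eps(x,y)=\frac1\ell\sum_ke^{t\lambda_\eps(k)+ik(x_\eps-y_\eps)},\qquad \lambda_\eps(k)=\frac{\cosh(\eps(\theta+ik))-1}{\eps^2}.
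\]
The sum runs over $k\in\frac{2\pi}\ell\bZ\cap(-\pi/\eps,\pi/\eps]$. The function $U=e^{-\theta x}Z$ satisfies the same equation with the kernel $g$ that corresponds to $\lambda(k)=\frac12(\theta+ik)^2$.

We have $\lambda_\eps\to\lambda$ and $\operatorname{Re}\lambda_\eps(k)\le C-ck^2$. Hence $g^\eps_t\to g_t$ uniformly for each $t>0$, and $\|g^\eps_t(x,\cdot)\|_{L^2}^2\le Ct^{-1/2}$ on bounded time intervals. Put $m_\eps(t)=\sup_x\EE|U^\eps(t,x)-U(t,x)|^2$. Subtracting the two equations and using the It\^o isometry gives
\[
m_\eps(t)\le\eta_\eps(t)+C\int_0^t(t-s)^{-1/2}m_\eps(s)\,ds,
\]
where $\eta_\eps$ is bounded uniformly in $\eps$ and tends to zero pointwise. Gronwall's inequality completes the proof.
\end{proof}

\end{document}
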